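\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title{Forced Landau-Lifshitz Navier-Stokes equations at arbitrary Reynolds number: Thermalization of the dissipation range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stationary solutions of the three-dimensional Navier-Stokes equations driven by a body force and by thermal noise of dimensionless temperature $\theta_\eta$. Betchov, and later Bandak, Goldenfeld, Mailybaev and Eyink, predicted that the far dissipation range of turbulence gives way to Gaussian equipartition just below the Kolmogorov length $\eta$. We prove two versions of this prediction, uniformly in the Reynolds number and without regularity assumptions. For the Galerkin truncation with any cutoff, the velocity is a thermal white noise plus a field whose dissipation is at most the injected power. Hence the energy spectrum is thermal for $k\eta\gg\theta_\eta^{-1/5}$. For the full nonlinearity, with noise on wavenumbers up to at most $\theta_\eta^{-1/5}/\eta$, the velocity near a typical point is an analytic field plus a thermal white noise plus a negligible remainder. Hence local Fourier amplitudes are thermal already for $k\eta\gg\log(1/\theta_\eta)$. An example shows that the crossover can be this late, up to a double logarithm.
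\end{abstract}

\section{Introduction}

A stirred incompressible fluid at temperature $T$ and density $\rho$ is described by the equation of Landau and Lifshitz \cite{LL},
\begin{equation}\label{eq:LL}
 \partial_tu=\nu\Delta u-\nabla p-\dv(u\otimes u)+f+\sqrt{2\nu\theta}\,(-\Delta)^{1/2}\dot B,\qquad \dv u=0 .
\end{equation}
Here $\theta=k_BT/\rho$, $f$ is a steady force and $\dot B$ is a space-time white noise. We work on $\TT=(\RR/L\mathbb Z)^3$. If $\varepsilon$ is the power injected per unit mass, the Kolmogorov length and the dimensionless temperature are
\[
 \eta=(\nu^3/\varepsilon)^{1/4},\qquad \theta_\eta=\theta/(\nu^2\eta),
\]
and $(L/\eta)^{4/3}$ plays the role of the Reynolds number. In the atmospheric boundary layer, $\theta_\eta\approx3\cdot10^{-8}$.

Without noise, the energy spectrum is expected to decay exponentially for $k\eta\gg1$. Betchov \cite{Bet57,Bet61} argued that the $k^2$ spectrum of thermal equilibrium takes over near $k\eta=1$, far above the molecular scale. Bandak, Goldenfeld, Mailybaev and Eyink \cite{BGME} superposed the two spectra and found a crossover at $k\eta$ of order $\log(1/\theta_\eta)$. They also predicted Gaussian statistics beyond it. Simulations of fluctuating hydrodynamics \cite{BNGE} and of molecular gases \cite{MKTG} agree with this picture. As pointed out in \cite{BGME}, the superposition rests on a hypothesis: small scales must reach the same equilibrium in a turbulent flow as in a laminar one, in spite of intermittent bursts.

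To our knowledge there is no earlier proof of this hypothesis. The closest rigorous result we know is that of Mattingly and Suidan \cite{MS}. In two dimensions and at fixed parameters, they show that high modes become those of the linear equation. Large deviations for small noise are studied in \cite{GHW}, and partial regularity with noise in \cite{FR}. The exponential bounds on the deterministic spectrum in \cite{DT} depend on the largest velocity gradient, for which no a priori bound is available.

Equation \eqref{eq:LL} needs a cutoff. Let $H_\Lambda\subset L^2(\TT;\RR^3)$ consist of the divergence-free fields with frequencies $0<|\xi|\le\Lambda$, and let $P_\Lambda$ be the orthogonal projection onto it. Let $W$ be a Wiener process in $H_\Lambda$ with covariance $2\nu\theta(-\Delta)$. The \emph{thermal measure} $\mu$ is the centered Gaussian measure on $H_\Lambda$ with covariance $\theta\,\mathrm{Id}$. With $\hat u(\xi)=\fint_\TT ue^{-i\xi\cdot x}dx$, the mean energy in an octave and its thermal value are
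\[
 \cE(K)=\frac12\sum_{K<|\xi|\le2K}\EE|\hat u(\xi)|^2,\qquad
 \cE_{\rm th}(K)=\theta L^{-3}\,\#\{\xi:K<|\xi|\le2K\}.
\]
Our first theorem is about the model of \cite{BGME}, the Galerkin truncation
\begin{equation}\label{eq:G}
 du=\big(\nu\Delta u-P_\Lambda\dv(u\otimes u)+f\big)dt+dW,\qquad u\in H_\Lambda .
\end{equation}

\begin{theorem}\label{thm:G}
Let $\nu,\theta,L,\Lambda>0$ and $f\in H_\Lambda$. Let $u$ be a stationary solution of \eqref{eq:G}, and set $\varepsilon=\EE\fint f\cdot u$. Then $u(0)$ can be coupled with a field $\zeta\sim\mu$ such that
\begin{equation}\label{eq:coupling}
 \nu\,\EE\fint_\TT|\nabla(u(0)-\zeta)|^2\le\varepsilon .
\end{equation}
Consequently, for $2\pi/L\le K\le\Lambda/2$ and an absolute constant $C$,
\[
 \Big|\sqrt{\cE(K)/\cE_{\rm th}(K)}-1\Big|\le C\Big(\frac{\varepsilon}{\nu\theta K^5}\Big)^{1/2}=C\,\theta_\eta^{-1/2}(K\eta)^{-5/2}.
\]
\end{theorem}

Thus no amount of intermittency destroys equipartition in the range $K\eta\gg\theta_\eta^{-1/5}$. Our second theorem treats the wavenumbers below this range. We now cut off only the noise, in the spirit of \cite{GHW}:
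\begin{equation}\label{eq:N}
 du=\big(\nu\Delta u-\nabla p-\dv(u\otimes u)+f\big)dt+dW,\qquad\dv u=0 .
\end{equation}
We use units in which $\nu=\varepsilon=\eta=1$, so that $\theta=\theta_\eta$. We take $f$ mean-free and divergence-free, and assume
\begin{equation}\label{eq:A}
 L\ge1,\qquad \EE\fint f\cdot u\le1,\qquad\|f\|_\infty\le1,\qquad \hat f(\xi)=0\ \text{ for }|\xi|>1 .
\end{equation}
So $\varepsilon$ need only be an upper bound for the power, and there is no upper bound on $L$. In the usual scaling of turbulence, $f$ has size $L^{-1/3}$ and frequency $L^{-1}$ in these units. Local Fourier amplitudes are measured by $\langle h,g_k\rangle=\int_{\RR^3}h\,\overline{g_k}$, where
\[
 g_k(y)=(|k|/\pi)^{3/4}\big(e^{ik\cdot y}-e^{-|k|/2}\big)e^{-|k||y|^2/2}.
\]
This wave packet has integral zero, and its $L^2$ norm tends to $1$ as $|k|\to\infty$.

\begin{theorem}\label{thm:N}
For each $\delta\in(0,1)$ there are $\theta_0,c,C>0$, depending only on $\delta$, with the following property. Let $\theta\le\theta_0$ and $1\le\Lambda\le\theta^{-1/5}$, and let $u$ be a stationary suitable solution of \eqref{eq:N} satisfying \eqref{eq:A}. On an extended probability space there are a uniform point $x\in\TT$, independent of $u$, and a field $\zeta\sim\mu$, such that the following holds with probability at least $1-\delta$.
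\begin{itemize}
\item[(i)] For $|y|<c$,
\[
 u(0,x+y)=\bar u+V(y)+\zeta(y)+r(y),
\]
where $\bar u\in\RR^3$, $|\partial^\alpha V|\le C^{|\alpha|+1}|\alpha|!$ for all $\alpha$, and $\|r\|_{C^{-2/3}(\RR^3)}\le C\sqrt\theta$.
\item[(ii)] For all $k\in\RR^3$ with $|k|\ge1$,
\[
 |\langle u(0,x+\cdot)-\zeta,g_k\rangle|\le C\big(e^{-c|k|}+\sqrt\theta\,|k|^{-1/12}\big).
\]
\end{itemize}
\end{theorem}

Suitable solutions are defined in Section~\ref{sec:suit}. Part (i) is the predicted superposition. The remainder $r$ is negligible at small scales, because $\theta^{-1/2}\zeta$ has regularity only $-3/2$ uniformly in $\Lambda$.

\begin{cor}\label{cor}
Take a sequence of solutions as in Theorem~\ref{thm:N} with $\theta\to0$, and with $L$, $f$ and $\Lambda$ varying arbitrarily.
\begin{itemize}
\item[(a)] Suppose that $|k|/\log(1/\theta)\to\infty$, $|k|\le\Lambda/2$ and $k/|k|\to e$. Then $\theta^{-1/2}\langle u(0,x+\cdot),g_k\rangle$ converges in law to the circular complex Gaussian vector with covariance $I-e\otimes e$.
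\item[(b)] If $K/\log(1/\theta)\to\infty$ and $K\le\Lambda/4$, then $\liminf\cE(K)/\cE_{\rm th}(K)\ge1$.
\end{itemize}
\end{cor}

In Section~\ref{sec:example} we give a flow whose spectrum stays far above the thermal one up to $K\approx\log(1/\theta)/\log\log(1/\theta)$.

Two limitations should be kept in mind. The logarithmic threshold is proved for \eqref{eq:N} with $\Lambda\le\theta^{-1/5}$, and not for \eqref{eq:G}. Also, at this threshold we identify the law at typical points, but we bound the \emph{mean} spectrum only from below. An upper bound would require control of the rare bursts.

The two proofs are independent. For Theorem~\ref{thm:G} we use that $\mu$ is invariant when $f=0$. The injected power then equals a Fisher information relative to $\mu$. This is the entropy balance of stochastic thermodynamics, which was applied to turbulence for a different purpose in \cite{TA}. The argument of Otto and Villani \cite{OV} turns it into a coupling.

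For Theorem~\ref{thm:N} we remove the large-scale velocity by following the mollified flow, a device due to Vasseur \cite{Vas}; see also \cite{CV}. The moving frame is adapted, so the noise keeps its law there and we can subtract an exact Ornstein-Uhlenbeck process, as in \cite{DD}. The $\epsilon$-regularity theorem of Jia and \v Sver\'ak \cite{JS} gives local boundedness. We then split off a local solution of the noiseless equation, and show that the rest is of order $\sqrt\theta$ in a negative H\"older norm.

\section{Notation and preliminaries}

Functions on $\TT$ are extended periodically, and $(\dv F)_i=\sum_j\partial_jF_{ij}$. We write $B_\rho$ for the ball of radius $\rho$ about $0$, and $Q_\rho=(-\rho^2,0)\times B_\rho$. The smooth cutoff $\chi_\rho$ is supported in $B_\rho$ and equals $1$ on $B_{\rho/2}$. We fix a smooth even probability density $\varphi$ supported in $B_1$.

\subsection{H\"older spaces}
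Let $C^\alpha=B^\alpha_{\infty,\infty}(\RR^3)$ for non-integer $\alpha$, and $C^0=L^\infty$. Let $\Pi$ be the Leray projection. We use the standard bounds (see \cite{BCD})
\begin{align}
 \|gh\|_{C^\alpha}&\lesssim\|g\|_{C^\beta}\|h\|_{C^\alpha},&&\beta>|\alpha|\ \text{ or }\ \beta=\alpha\ge0,\label{eq:prod}\\
 \|e^{t\Delta}\Pi\dv F\|_{C^{\alpha+\gamma}}&\lesssim t^{-(1+\gamma)/2}\|F\|_{C^\alpha},&&0<t\le4,\ \ 0\le\gamma<1 .\label{eq:heat}
\end{align}
Given an initial time $t_0$, set
\[
 \cT F(t)=-\int_{t_0}^te^{(t-s)\Delta}\Pi\dv F(s)\,ds,\qquad\cP F=(-\Delta)^{-1}\dv\dv F .
\]
Then $(\partial_t-\Delta)\cT F+\dv F+\nabla\cP F=0$. On bounded time intervals, $\cT$ maps $L^\infty_tC^\alpha$ to $L^\infty_tC^{\alpha+\gamma}$ for $\gamma<1$.

\subsection{Suitable solutions}\label{sec:suit}
Here $\nu=1$ and all function spaces are local. Let $b,v\in L^\infty_tL^2\cap L^2_tH^1$ be divergence-free, let $q\in L^{5/3}+L^1_tC^\infty$ and $g\in L^1_tL^2$, and put $D_b=\partial_t+b\cdot\nabla-\Delta$. We call $(v,q)$ \emph{suitable with drift $b$ and source $g$} if, in distributions,
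\begin{equation}\label{eq:LEI}
 D_bv+\nabla q=g,\qquad D_b\frac{|v|^2}2+|\nabla v|^2+\dv(qv)\le g\cdot v .
\end{equation}
This is the local energy inequality of \cite{CKN}. The gradient of a function in $L^1_tC^\infty$ can be moved freely between the source and the pressure term.

\begin{lem}\label{lem:shift}
Let $(v,q)$ be suitable with drift $b$ and source $g$. Let $h\in L^\infty_tC^2$ be divergence-free, with $\partial_th\in L^1_tL^\infty$. Then $(v-h,q)$ is suitable with drift $b$ and source $g-D_bh$.
\end{lem}
\begin{proof}
Testing the equation with $h$ times a test function gives
\[
 D_b(v\cdot h)+2\nabla v:\nabla h+\dv(qh)=g\cdot h+v\cdot D_bh .
\]
Subtract this from the inequality in \eqref{eq:LEI}, and add $D_b|h|^2/2+|\nabla h|^2=h\cdot D_bh$.
\end{proof}

\begin{definition}
A \emph{stationary suitable solution} of \eqref{eq:N} is a stationary, mean-free process $u$ with weakly continuous paths in $L^2(\TT)$, adapted to a filtration for which $W$ is a Wiener process, with the following properties. Almost surely $(u-W,p)$, where $p=\cP(u\otimes u)$, is suitable with drift $u$ and source $f+\Delta W-u\cdot\nabla W$. Moreover $\EE\|u(0)\|^2_{L^2}<\infty$ and
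\begin{equation}\label{eq:mean}
 \EE\fint|\nabla u|^2\le\EE\fint f\cdot u+2\theta L^{-3}\sum_{0<|\xi|\le\Lambda}|\xi|^2 .
\end{equation}
\end{definition}

Stationary suitable solutions are constructed in \cite{Rom} in bounded domains. On the torus one obtains them in the usual way, as limits of stationary solutions of the Leray regularization. Our results apply to every such solution. We will often use
\begin{equation}\label{eq:count}
 L^{-3}\sum_{0<|\xi|\le\Lambda}|\xi|^a\lesssim\Lambda^{3+a},\qquad a\ge0 .
\end{equation}
Since $-\Delta p=\sum_{i,j}\partial_iu_j\partial_ju_i$, the div-curl lemma of \cite{CLMS} gives
\begin{equation}\label{eq:CLMS}
 \fint_\TT|\nabla^2p|\lesssim\fint_\TT|\nabla u|^2 .
\end{equation}
By scaling, the constant does not depend on $L$.

\section{Entropy production of the truncated equation}

Let $A=-\Delta$ on $H_\Lambda$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\TT)$. The map $\mathcal N(u)=P_\Lambda\dv(u\otimes u)$ satisfies $\langle\mathcal N(u),u\rangle=0$, and it has zero divergence as a vector field on $H_\Lambda$; see \cite{Lee} or \cite[Appendix A]{BGME}. By the first property and It\^o's formula, the law $\pi$ of a stationary solution has moments of all orders, and
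\begin{equation}\label{eq:bal}
 \nu\EE\langle u,Au\rangle=\EE\langle f,u\rangle+\nu\theta\tr A .
\end{equation}

\begin{lem}\label{lem:fisher}
The measure $\pi$ has a density $\varrho$ with $s=\nabla\varrho/\varrho\in L^2(\pi)$. The field $w=u+\theta s(u)$ satisfies
\[
 \nu\,\EE\|A^{1/2}w\|^2=\EE\langle f,u\rangle .
\]
\end{lem}
\begin{proof}
We use the following theorem of Bogachev and R\"ockner \cite{BR}. Suppose that a probability measure on $\RR^n$ is infinitesimally invariant for $\Delta+b\cdot\nabla$ and that $b$ is square integrable for it. Then it has a $W^{1,1}$ density, whose logarithmic gradient is the orthogonal projection of $b$ onto the closure of the gradients of test functions.

Apply this in the coordinates $(\nu\theta A)^{-1/2}u$, with the drift $b(u)=-\nu Au-\mathcal N(u)+f$. An integration by parts gives
\[
 \nu\theta\,\EE\langle s,As\rangle=\EE\langle b,s\rangle=-\EE\dv b=\nu\tr A .
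\]
Likewise $\EE\langle Au,s\rangle=-\tr A$. Hence $\nu\EE\langle w,Aw\rangle=\nu\EE\langle u,Au\rangle-\nu\theta\tr A$, and \eqref{eq:bal} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
Let $\zeta_0\sim\mu$ be independent of $u=u(0)$, and put $u_t=e^{-t}u+\sqrt{1-e^{-2t}}\,\zeta_0$. The density $\varrho_t$ of $u_t$ solves
\[
 \partial_t\varrho_t=\dv(\varrho_tw_t),\qquad w_t(h)=h+\theta\nabla\log\varrho_t(h).
\]
Differentiating either factor of the convolution that defines $\varrho_t$ gives
\[
 \theta\nabla\log\varrho_t(u_t)=e^t\,\EE[\theta s(u)\mid u_t]=-(1-e^{-2t})^{-1/2}\,\EE[\zeta_0\mid u_t].
\]
We average these two expressions with weights $e^{-2t}$ and $1-e^{-2t}$, and add $u_t$. The result is $w_t(u_t)=e^{-t}\EE[w\mid u_t]$.

Along a solution of the continuity equation, the quadratic Wasserstein distance is at most the time integral of the $L^2$ norm of the velocity \cite[Theorem 8.3.1]{AGS}. We use this with the norm $\|A^{1/2}\cdot\|$. By Jensen's inequality, the distance from $\pi$ to $\mu$ is at most
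\[
 \int_0^\infty e^{-t}\big(\EE\|A^{1/2}w\|^2\big)^{1/2}dt=(\varepsilon L^3/\nu)^{1/2}.
\]
An optimal coupling satisfies \eqref{eq:coupling}. The triangle inequality then gives
\[
 |\sqrt{\cE(K)}-\sqrt{\cE_{\rm th}(K)}|\le(\varepsilon/2\nu K^2)^{1/2},
\]
and $\cE_{\rm th}(K)\gtrsim\theta K^3$ for $K\ge2\pi/L$.
\end{proof}

\begin{remark}
Only conservation of energy and of phase volume were used. The theorem therefore also holds for the mollified nonlinearity of Jin and Perkowski \cite{JP}, who show that it conserves energy and preserves the white noise.
\end{remark}

\section{Local decomposition of suitable solutions}

This section is deterministic. Let $f$ and $z$ be divergence-free fields on $[-256,0]\times\RR^3$, with $z$ continuous in time with values in $C^\infty$. Let $U$ be weakly continuous in time up to $t=0$, with $\int\varphi\,U(t)=0$ for all $t$. Put
\[
 z^\circ=z-\int\varphi z,\qquad v=U-z^\circ,
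\]
and assume that $(v,q)$ is suitable in $Q_{16}$ with drift $U$ and source $f-U\cdot\nabla z$. Let $M$ be a constant matrix. The smallness assumptions are
\begin{gather}
 \int_{Q_{16}}|\nabla U|^2+|\nabla z|^2\le\kappa^2,\qquad\int_{Q_{16}}|\nabla^2q|\le\kappa,\label{eq:H1}\\
 \sup_\alpha\|\partial^\alpha f\|_\infty+\sup_t\|z(t)\|_{C^{9/10}(B_{16})}+|M|\le\kappa .\label{eq:H2}
\end{gather}
With $\chi=\chi_{1/16}$, define
\[
 N=\|\chi z\|_{L^{60}((-1,0);C^{-8/5})}+\|\chi(z\otimes z-M)\|_{L^{60}((-1,0);C^{-8/5})}.
\]

\begin{prop}\label{prop:local}
There are absolute constants $\kappa,C>0$ such that \eqref{eq:H1} and \eqref{eq:H2} imply $U(0)=V+z(0)+r$ in $B_{1/128}$, where
\[
 \sup_{B_{1/128}}|\partial^\alpha V|\le C^{|\alpha|+1}|\alpha|!\quad\text{for all }\alpha,\qquad\|r\|_{C^{-2/3}}\le CN .
\]
\end{prop}

The proof needs three lemmas. The first one uses \cite[Theorem 2.1]{JS}, which we state in the terminology of Section~\ref{sec:suit}.

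\begin{theorem}[Jia and \v Sver\'ak]\label{thm:JS}
There are $\epsilon_0,\beta,C>0$ with the following property. Let $a$ be divergence-free, and let $(w,P)$ be suitable in $Q_1$ with drift $w+a$ and source $-w\cdot\nabla a$. If $\|w\|_{L^3(Q_1)}+\|P\|_{L^{3/2}(Q_1)}+\|a\|_{L^6(Q_1)}\le\epsilon_0$, then the parabolic $\beta$-H\"older norm of $w$ on $Q_{1/2}$ is at most $C$.
\end{theorem}

\begin{lem}\label{lem:bdd}
There is $\sigma\in(0,1)$ such that $\|U\|_{L^\infty(Q_{1/2})}\lesssim\kappa^\sigma$ for small $\kappa$.
\end{lem}
\begin{proof}
\textbf{Step 1.} We bound the local energy. In this step, spatial norms are taken over $B_{16}$. Let $G(t)=\|\nabla U\|_{L^2}+\|\nabla z\|_{L^2}$, so that $\int G^2dt\lesssim\kappa^2$. Since $\int\varphi U=\int\varphi v=0$, we have $\|U\|_{H^1}+\|v\|_{H^1}\lesssim G$. Testing the equation with $\varphi$ gives
\[
 \Big|\int\varphi\nabla q\Big|=\Big|\int\varphi(f-U\cdot\nabla U)+\int v\Delta\varphi\Big|\lesssim\kappa+G^2+G .
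\]
Normalize $q(t)$ to have mean zero on $B_{16}$. The Poincar\'e-Sobolev inequalities give $\|q\|_{L^2}\lesssim\|\nabla^2q\|_{L^1}+|\int\varphi\nabla q|$, and so $\int\|q\|_{L^2}dt\lesssim\kappa$.

Let $\psi$ be a cutoff which equals $1$ on $Q_8$ and vanishes near the parabolic boundary of $Q_{16}$. We test \eqref{eq:LEI} with $\psi^2$. The cubic term is bounded by $\|\psi v\|_{L^2}\|v\|_{L^4}\|U\|_{L^4}$, up to a constant. The term containing $\nabla z$ equals $\int z\cdot(U\cdot\nabla(\psi^2v))\lesssim\kappa G^2$. Thus $E=\operatorname{ess\,sup}_t\|\psi v\|^2_{L^2}$ satisfies
\[
 E\lesssim\int_{-256}^0\Big(G^2+(G^2+\|q\|_{L^2}+\kappa)E^{1/2}\Big)dt\lesssim\kappa^2+\kappa E^{1/2}.
\]
Hence $E\lesssim\kappa^2$. By interpolation, $\|U\|_{L^{10/3}(Q_8)}\lesssim\kappa$.

\textbf{Step 2.} The pressure is only integrable in time, so we move its harmonic part into the drift (compare \cite{Kwon}). Let $q_1=\cP(\chi_8U\otimes U)$ and $q_2=q-q_1$. Then $\|q_1\|_{L^{5/3}}\lesssim\kappa^2$ on $Q_8$. The function $q_2$ is harmonic in $B_4$, and $\|q_2\|_{L^1(Q_4)}\lesssim\kappa$. Therefore $h(t)=-\int_{-4}^t\nabla q_2\,ds$ is divergence-free and smooth in space on $Q_2$, with $\|h\|_{L^\infty(Q_2)}\lesssim\kappa$. With $t_0=-4$, solve
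\[
 Y=\cT(\chi_2\,a\otimes a)+\int_{-4}^te^{(t-s)\Delta}f\,ds,\qquad a=z^\circ+h+Y,
\]
by contraction in $L^\infty$. This gives $\|a\|_{L^\infty(Q_2)}\lesssim\kappa$. Iterating \eqref{eq:heat} shows that $\partial_tY$ and all spatial derivatives of $Y$ are bounded. Put $q_3=\cP(\chi_2a\otimes a)$. In $Q_1$ we have
\[
 D_U(h+Y)=-\nabla(q_2+q_3)+f-a\cdot\nabla a+U\cdot\nabla(h+Y).
\]
Let $w=v-h-Y=U-a$. By Lemma~\ref{lem:shift}, $(w,q_1-q_3)$ is suitable in $Q_1$ with drift $w+a$ and source $-w\cdot\nabla a$.

\textbf{Step 3.} The three norms in Theorem~\ref{thm:JS} are $O(\kappa)$, so $w$ has bounded H\"older norm on $Q_{1/2}$. Interpolating with $\|w\|_{L^3}\lesssim\kappa$ gives $\|w\|_{L^\infty(Q_{1/2})}\lesssim\kappa^\sigma$, where $\sigma=3\beta/(3\beta+5)$.
\end{proof}

\begin{lem}\label{lem:stokes}
Let $w$ be bounded and divergence-free in $Q_1$, with $(\partial_t-\Delta)\curl w=-\curl\dv F$. For $\alpha\in[0,1)$ and $\gamma\in(0,1)$ with $\alpha+\gamma\ne1$,
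\[
 \|w\|_{L^\infty_tC^{\alpha+\gamma}(Q_{1/2})}\lesssim\|w\|_{L^\infty(Q_1)}+\|F\|_{L^\infty_tC^\alpha(Q_1)} .
\]
\end{lem}
\begin{proof}
Let $\tilde\chi$ be a cutoff supported in $B_1$ and equal to $1$ on $B_{3/4}$, and take $t_0=-1$. By \eqref{eq:heat}, $\cT(\tilde\chi F)$ satisfies the bound. The difference $H=w-\cT(\tilde\chi F)$ is bounded and divergence-free, and $\curl H$ solves the heat equation in $Q_{3/4}$. So each derivative of $\curl H$ in $Q_{5/8}$ is bounded by a multiple of $\|H\|_{L^\infty(Q_1)}$. Now apply interior elliptic estimates to $\Delta H=-\curl\curl H$ at each time.
\end{proof}

By scaling and covering, the lemma holds for any two nested cylinders. Taking $\alpha=3/4$ and $\gamma=1/2$, we get on cylinders of radius $d$
\begin{equation}\label{eq:scaled}
 \|\nabla w\|_{L^\infty(Q_{d/2})}\lesssim d^{-1}\|w\|_{L^\infty(Q_d)}+\|F\|_{L^\infty(Q_d)}+d\|\nabla F\|_{L^\infty(Q_d)} .
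\end{equation}
Interior analyticity is classical \cite{Kah}. We need uniform constants, so we include a proof.

\begin{lem}\label{lem:an}
Let $V$ be divergence-free and weakly continuous in time in $Q_{1/32}$, with
\[
 (\partial_t-\Delta)\curl V=-\curl\dv(V\otimes V-F),\qquad\sup_\alpha\|\partial^\alpha F\|_\infty\le1 .
\]
If $\|V\|_\infty$ is below an absolute constant, then $|\partial^\alpha V|\le C^{|\alpha|+1}|\alpha|!$ in $Q_{1/128}$, with $C$ absolute.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:stokes} repeatedly to $V$ and its derivatives. This shows that all spatial derivatives are bounded in $Q_{1/64}$, and hence continuous. For $Z\in Q_{1/64}$, let $\ell(Z)\le1$ be the largest $d$ with $Z+Q_d\subset Q_{1/64}$. Set
\[
 N_n=\max_{|\alpha|=n}\sup_Z\ell(Z)^n|\partial^\alpha V(Z)|,\qquad S_n=\sum_{i=0}^n\binom niN_iN_{n-i}.
\]
Fix $Z$ and let $d=\ell(Z)/(n+2)$. On $Z+Q_d$ we have $\ell\ge\frac{n+1}{n+2}\ell(Z)$. There, for $j\le n+1$, the derivatives of order $j$ of $V$ and of $V\otimes V$ are bounded by $e\,\ell(Z)^{-j}N_j$ and $e\,\ell(Z)^{-j}S_j$. Applying \eqref{eq:scaled} to $\partial^\alpha V$ with $|\alpha|=n$, we find
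\[
 N_{n+1}\lesssim(n+2)N_n+S_n+\frac{S_{n+1}}{n+2}+1,
\]
uniformly in $n$. The part $2N_0N_{n+1}$ of $S_{n+1}$ can be absorbed when $N_0$ is small. So $a_n=N_n/n!$ satisfies, for some $C_0\ge1$,
\[
 a_{n+1}\le C_0\Big(1+a_n+\frac1{n+1}\sum_{i=0}^na_ia_{n-i}+\frac1{n+2}\sum_{i=1}^na_ia_{n+1-i}\Big).
\]
Let $A_0=16C_0^2$. Suppose that $a_0\le1$ and that $a_i\le A_0^{i-1/2}$ for $1\le i\le n$. Then each of the four terms in the bracket is at most $A_0^n$, and so $a_{n+1}\le A_0^{n+1/2}$. Since $\ell\ge1/128$ on $Q_{1/128}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Write $f=\dv F$, where $F_{i1}=\int_0^{y_1}f_i\,dy_1$ and the other entries vanish. All derivatives of $F$ are bounded by $\kappa$ on $B_1$. The field $w=U-z$ differs from $v$ by a function of time. Hence
\[
 (\partial_t-\Delta)\curl w=-\curl\dv(U\otimes U-F).
\]
By Lemmas~\ref{lem:bdd} and~\ref{lem:stokes}, $w$ is $O(\kappa^\sigma)$ in $L^\infty_tC^{9/10}(Q_{1/4})$. By \eqref{eq:H2}, so is $U$. A second application of Lemma~\ref{lem:stokes} shows that $\tilde w=\chi_{1/8}w$ is $O(\kappa^\sigma)$ in $L^\infty((-1/64,0);C^{7/4})$.

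With $t_0=-1/256$, consider the equation
\begin{equation}\label{eq:r}
 r=\cT\Big(\chi\big[\tilde w\otimes z+z\otimes\tilde w+(z\otimes z-M)+\tilde w\otimes r+r\otimes\tilde w-r\otimes r\big]\Big).
\end{equation}
Since $\cT$ maps $L^\infty_tC^{9/10}$ to $L^\infty_tC^{7/4}$, it has a solution with $\|r\|_{L^\infty_tC^{7/4}}\lesssim\kappa^\sigma$, by contraction. Let $V=w-r$. In $Q_{1/32}$ the square bracket in \eqref{eq:r} equals $U\otimes U-V\otimes V-M$. Therefore $V$ satisfies the hypotheses of Lemma~\ref{lem:an} when $\kappa$ is small. By weak continuity, the bounds on $V$ also hold at $t=0$.

It remains to estimate $\omega=\sup_t\|r(t)\|_{C^{-2/3}}$. By \eqref{eq:prod} and $7/4>8/5$, the first three terms in \eqref{eq:r} are $O(N)$ in $L^{60}_tC^{-8/5}$. The last three are $O(\kappa^\sigma\omega)$ in $L^\infty_tC^{-2/3}$. We use \eqref{eq:heat} with $\gamma=14/15$ for the first group and with $\gamma=0$ for the second. Since $t^{-29/30}\in L^{60/59}(0,1)$, we obtain $\omega\lesssim N+\kappa^\sigma\omega$. For small $\kappa$, this gives $\omega\lesssim N$.
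\end{proof}

\section{The equation in a moving frame}

Let $u$ be as in Theorem~\ref{thm:N}. By \eqref{eq:A}, \eqref{eq:mean} and \eqref{eq:count}, we have $\EE\fint|\nabla u|^2\lesssim1$. Let $R\in(0,1/40)$ be a number to be chosen depending on $\delta$. Until we undo the scaling, we replace $u$ by $Ru(R^2t,Rx)$. This solves \eqref{eq:N} with the parameters
\[
 L'=L/R\ge40,\qquad\theta'=\theta/R,\qquad\Lambda'=R\Lambda .
\]
Using Bernstein's inequality for the rescaled force, we have
\begin{equation}\label{eq:small}
 \EE\fint|\nabla u|^2\lesssim R^4,\qquad\theta'\Lambda'^5\le R^4,\qquad\sup_\alpha\|\partial^\alpha f\|_\infty\le R^3 .
\end{equation}
By stationarity, we may let time run over $[-256,0]$.

Let $x_0$ be a uniform point of the torus, and let $z_0$ have the rescaled thermal law. Take them independent of each other and of everything else, and add them to the initial $\sigma$-field. Define
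\[
 \dot X(t)=(\varphi*u)(t,X(t)),\qquad X(-256)=x_0 .
\]
The process $X$ is adapted and $C^1$. Since $\varphi*u$ is divergence-free, the map $x_0\mapsto X(t)$ preserves Lebesgue measure for each path of $u$. Thus
\begin{equation}\label{eq:unif}
 \text{for each $t$, the point $X(t)$ is uniform and independent of $u$.}
\end{equation}
Write $\tau h(t,y)=h(t,X(t)+y)$ and $U=\tau u-\dot X$, so that $\int\varphi U=0$. Translations are orthogonal on $H_{\Lambda'}$ and commute with $\Delta$. By L\'evy's characterization, the It\^o integral $\tilde W=\int\tau\,dW$ is a Wiener process with the same covariance as $W$. Hence
\[
 dz=\Delta z\,dt+d\tilde W,\qquad z(-256)=z_0,
\]
defines a stationary Gaussian Ornstein-Uhlenbeck process, and each $z(t)$ has the thermal law.

\begin{lem}\label{lem:frame}
Almost surely there is a function $q$ with $\nabla^2q=\tau\nabla^2p$ such that $(U-z^\circ,q)$ is suitable with drift $U$ and source $\tau f-U\cdot\nabla z$.
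\end{lem}
\begin{proof}
After the change of variables, $(\tau(u-W),\tau p)$ is suitable with drift $U$ and source $\tau(f+\Delta W-u\cdot\nabla W)$. Since $X$ is $C^1$, we have $d(\tau W)=d\tilde W+\dot X\cdot\nabla\tau W\,dt$. So $h=z-\tau W$ is $C^1$ in time, and
\[
 D_Uh=U\cdot\nabla z+\tau(\Delta W-u\cdot\nabla W).
\]
By Lemma~\ref{lem:shift}, $(\tau u-z,\tau p)$ is suitable with drift $U$ and source $\tau f-U\cdot\nabla z$. Testing its equation with $\varphi$ shows that $m=\int\varphi(\tau u-z)$ is absolutely continuous. Now $\tau u-z-m=U-z^\circ$. We apply Lemma~\ref{lem:shift} to $m$, and set $q=\tau p+\dot m\cdot y$.
\end{proof}

\begin{lem}\label{lem:gauss}
Let $M=\EE[z(t,y)\otimes z(t,y)]$, which is a constant matrix. With constants depending only on $R$,
\[
 |M|\lesssim\theta^{2/5},\qquad\EE\sup_t\|z(t)\|_{C^{9/10}(B_{16})}\lesssim\theta^{1/100},\qquad\EE N\lesssim\sqrt\theta .
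\]
\end{lem}
\begin{proof}
We have
\[
 \EE[z(t,y)\cdot z(s,y')]=2\theta'L'^{-3}\sum_{0<|\xi|\le\Lambda'}e^{-|\xi|^2|t-s|}\cos(\xi\cdot(y-y')) .
\]
By \eqref{eq:count} and $\Lambda'\le\theta^{-1/5}$, this gives the bound on $M$, and also
\[
 \EE|z(t,y)-z(s,y')|^2\lesssim\theta^{1/50}\big(|t-s|+|y-y'|^2\big)^{19/20}.
\]
The second claim follows from Kolmogorov's criterion.

Let $\Gamma$ be the spatial covariance function of $z(t)$. Its squared $L^2$ norm on the torus is $O(\theta'^2\Lambda'^3)=O(\theta)$. Let $\psi$ be supported in $B_1$. The definition of the thermal law, Wick's formula and Young's inequality give
\[
 \EE\Big|\int z\psi\Big|^2+\EE\Big|\int(z\otimes z-M)\psi\Big|^2\lesssim\big(\theta'+\|\Gamma\|^2_{L^2}\big)\|\psi\|^2_{L^2}\lesssim\theta\|\psi\|^2_{L^2}.
\]
Take $\psi=\chi K_j(y-\cdot)$, where $K_j$ is the $j$-th Littlewood-Paley kernel. Then $\|\psi\|_{L^2}\lesssim2^{3j/2}(1+|y|)^{-1}$. By Gaussian hypercontractivity, the $60$th moments of the $B^{-31/20}_{60,60}$ norms of $\chi z(t)$ and $\chi(z\otimes z-M)(t)$ are $O(\theta^{30})$. This space embeds into $C^{-8/5}$, which gives the last claim.
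\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
\textbf{Step 1.} By \eqref{eq:CLMS}, \eqref{eq:small} and \eqref{eq:unif},
\[
 \EE\int_{Q_{16}}|\nabla U|^2+|\nabla z|^2+|\nabla^2q|\lesssim R^4,
\]
with an absolute constant. Let $\kappa$ be as in Proposition~\ref{prop:local}. Fix $R$ so small that $R^3\le\kappa/3$ and that \eqref{eq:H1} holds with probability at least $1-\delta/4$. By Lemma~\ref{lem:gauss}, we can then choose $\theta_0$ such that \eqref{eq:H2}, for the force $\tau f$, holds with probability at least $1-\delta/4$. By the same lemma, $N\le C\sqrt\theta$ with probability at least $1-\delta/4$.

On the intersection of these events, Lemma~\ref{lem:frame} and Proposition~\ref{prop:local} apply. We undo the scaling and set
\[
 x=RX(0),\qquad\bar u=R^{-1}\dot X(0),\qquad\zeta(y)=R^{-1}z(0,y/R).
\]
Then $\zeta\sim\mu$, and $x$ is uniform and independent of $u$. Part (i) holds on the ball of radius $c_0=R/128$.

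\textbf{Step 2.} From now on we use the original variables. Let $\Phi(y)=u(0,x+y)-\bar u-\zeta(y)$. The vector $\bar u$ is an average of $u(0)$ over $x+B_R$, and $x$ is uniform. Hence
\[
 \EE|\Phi(y)|\lesssim(1+|y|)\,\EE\fint|\nabla u|+(\theta\Lambda^3)^{1/2}\lesssim1+|y| .
\]
So $\int e^{-|y|^2/4}|\Phi|\,dy\le C$ with probability at least $1-\delta/4$. We add this event to the previous three. Put $\chi_*=\chi_{c_0}$. Since $\int g_k=0$,
\[
 \langle u(0,x+\cdot)-\zeta,g_k\rangle=\langle(1-\chi_*)\Phi,g_k\rangle+\langle\chi_*V,g_k\rangle+\langle r,\chi_*g_k\rangle .
\]
For $|y|\ge c_0/2$ and $|k|\ge1$ we have $|g_k(y)|\le Ce^{-c|k|}e^{-|y|^2/4}$. So the first term is $O(e^{-c|k|})$.

In the second term, the part of $g_k$ with the factor $e^{-|k|/2}$ is already exponentially small. For the other part, note that $V$ has a bounded holomorphic extension to a fixed complex neighborhood of $B_{c_0/2}$. Let $\vartheta=\chi_{c_0/2}$, chosen with values in $[0,1]$. We deform the contour by $y\mapsto y-is\vartheta(y)k/|k|$, with a small fixed $s\in(0,1)$. The modulus of $e^{-ik\cdot y-|k|\,y\cdot y/2}$ becomes
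\[
 \exp\Big(-|k|\big(s\vartheta-\tfrac12s^2\vartheta^2+\tfrac12|y|^2\big)\Big)\le e^{-c|k|}.
\]
So the second term is also $O(e^{-c|k|})$.

Finally, $\|g_k\|_{L^1}\lesssim|k|^{-3/4}$ and $\|g_k\|_{W^{1,1}}\lesssim|k|^{1/4}$. By duality and interpolation,
\[
 |\langle r,\chi_*g_k\rangle|\lesssim\|r\|_{C^{-2/3}}\|\chi_*g_k\|_{B^{2/3}_{1,1}}\lesssim\sqrt\theta\,\|g_k\|_{L^1}^{1/3}\|g_k\|_{W^{1,1}}^{2/3}\lesssim\sqrt\theta\,|k|^{-1/12}.
\]
This proves (ii).
\end{proof}

\section{Small-scale behavior}

\subsection{Local amplitudes and the spectrum}

The Fourier transform $\tilde g_k(\xi)=\int_{\RR^3}g_ke^{-i\xi\cdot y}dy$ of the wave packet is
\[
 \tilde g_k(\xi)=(4\pi/|k|)^{3/4}\Big(e^{-|\xi-k|^2/2|k|}-e^{-|k|/2-|\xi|^2/2|k|}\Big).
\]

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Since $\delta$ is arbitrary in Theorem~\ref{thm:N}(ii), it suffices to consider the complex Gaussian vector $Z=\theta^{-1/2}\langle\zeta,g_k\rangle$. With $\Pi(\xi)=I-\xi\otimes\xi/|\xi|^2$,
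\[
 \EE[Z\otimes\bar Z]=L^{-3}\!\!\sum_{0<|\xi|\le\Lambda}\!\!\tilde g_k(\xi)^2\,\Pi(\xi),\qquad
 \EE[Z\otimes Z]=L^{-3}\!\!\sum_{0<|\xi|\le\Lambda}\!\!\tilde g_k(\xi)\tilde g_k(-\xi)\,\Pi(\xi).
\]
These are Riemann sums of mesh at most $2\pi$, and $\tilde g_k$ is concentrated within distance $O(|k|^{1/2})$ of $k$. They converge to $I-e\otimes e$ and to $0$.

(b) Fix a small $\gamma>0$, and let $S_\gamma=\{(1+\gamma)K\le|k|\le(2-\gamma)K\}$. Part (a) applies along subsequences to any choice of $k\in S_\gamma$. By Fatou's lemma, uniformly in $k\in S_\gamma$,
\[
 \sum_\xi\tilde g_k(\xi)^2\,\EE|\hat u(\xi)|^2=\EE|\langle u(0,x+\cdot),g_k\rangle|^2\ge(2-o(1))\theta .
\]
We integrate over $S_\gamma$. The quantity $(2\pi)^{-3}\int_{S_\gamma}\tilde g_k(\xi)^2dk$ is at most $1+o(1)$ when $K<|\xi|\le2K$. For all other $\xi$ it is at most $Ce^{-cK}|\xi|^2$, with $c,C$ depending on $\gamma$; for small $\xi$ this uses $\tilde g_k(0)=0$. Since $\EE\fint|\nabla u|^2\lesssim1$, we get
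\[
 (2+o(1))\cE(K)+Ce^{-cK}\ge(2-o(1))\,\theta\,(2\pi)^{-3}|S_\gamma| .
\]
Now $e^{-cK}=o(\theta)$ and $\cE_{\rm th}(K)\sim\theta(2\pi)^{-3}|S_0|$. Let $\gamma\to0$.
\end{proof}

\subsection{A flow with a late crossover}\label{sec:example}

\begin{prop}
There are $a,c>0$ with the following property. Let $L=2\pi$, $f=a(\sin x_2,0,\cos x_1)$ and $\Lambda=\theta^{-1/10}$, with $\theta$ small. Then every stationary suitable solution of \eqref{eq:N} satisfies \eqref{eq:A}, and
\[
 \cE(K)\ge\theta^{-1/2}\,\cE_{\rm th}(K)\qquad\text{for }\ 4\le K\le\frac{c\log(1/\theta)}{\log\log(1/\theta)} .
\]
\end{prop}
\begin{proof}
Let $w(x_1,x_2)$ be the mean-free solution of $-\Delta w+a\sin x_2\,\partial_1w=a\cos x_1$. Then $u_*=(a\sin x_2,0,w)$ is a steady solution without noise. Fix $a$ so small that $\|f\|_\infty\le1/2$ and $\|u_*\|_\infty,\|\nabla u_*\|_\infty\le1/2$. Let $v=u-u_*$. We combine \eqref{eq:mean} with the equation for $u$ tested against $u_*$, and with the equation for $u_*$ tested against $u$ and $u_*$. This gives
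\[
 \EE\fint|\nabla v|^2\le-\EE\fint v\cdot(v\cdot\nabla u_*)+C\theta\Lambda^5 .
\]
By Poincar\'e's inequality, $\EE\fint|v|^2\lesssim\theta^{1/2}$. In particular \eqref{eq:A} holds.

Write $w=\operatorname{Re}\sum_nb_ne^{i(x_1+nx_2)}$. The coefficients satisfy
\[
 (1+n^2)b_n+\tfrac a2(b_{n-1}-b_{n+1})=a\,\delta_{n0}.
\]
Multiplying by $\bar b_n$ and summing gives $a\operatorname{Re}b_0=\sum(1+n^2)|b_n|^2>0$. Let $m_n=\max(|b_n|,|b_{n+1}|)$. The recursion gives $m_{n-1}\le Cn^2m_n$ for $n\ge1$, and so $m_n\ge e^{-Cn\log n}$ for $n\ge2$.

For $K\ge4$ and $n=\lceil K\rceil$, the frequencies $(1,n,0)$ and $(1,n+1,0)$ both have modulus in $(K,2K]$. Hence $\cE(K)^{1/2}\ge e^{-CK\log K}-C\theta^{1/4}$. If $c$ is small, this is at least $\theta^{1/5}$ in the stated range. Since $\cE_{\rm th}(K)\lesssim\theta K^3$, the claim follows.
\end{proof}

\begin{thebibliography}{MKTG22}\small
\bibitem[AGS08]{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.
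\bibitem[BCD11]{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.
\bibitem[Bet57]{Bet57} R. Betchov, \emph{On the fine structure of turbulent flows}, J. Fluid Mech. 3 (1957), 205--216.
\bibitem[Bet61]{Bet61} R. Betchov, \emph{Thermal agitation and turbulence}, in Rarefied Gas Dynamics, Academic Press, 1961.
\bibitem[BGME22]{BGME} D. Bandak, N. Goldenfeld, A. A. Mailybaev, G. Eyink, \emph{Dissipation-range fluid turbulence and thermal noise}, Phys. Rev. E 105 (2022), 065113.
\bibitem[BNGE22]{BNGE} J. B. Bell, A. Nonaka, A. L. Garcia, G. Eyink, \emph{Thermal fluctuations in the dissipation range of homogeneous isotropic turbulence}, J. Fluid Mech. 939 (2022), A12.
\bibitem[BR95]{BR} V. I. Bogachev, M. R\"ockner, \emph{Regularity of invariant measures on finite and infinite dimensional spaces and applications}, J. Funct. Anal. 133 (1995), 168--223.
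\bibitem[CKN82]{CKN} L. Caffarelli, R. Kohn, L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier-Stokes equations}, Comm. Pure Appl. Math. 35 (1982), 771--831.
\bibitem[CLMS93]{CLMS} R. Coifman, P.-L. Lions, Y. Meyer, S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. 72 (1993), 247--286.
\bibitem[CV14]{CV} K. Choi, A. Vasseur, \emph{Estimates on fractional higher derivatives of weak solutions for the Navier-Stokes equations}, Ann. Inst. H. Poincar\'e C 31 (2014), 899--945.
\bibitem[DD02]{DD} G. Da Prato, A. Debussche, \emph{Two-dimensional Navier-Stokes equations driven by a space-time white noise}, J. Funct. Anal. 196 (2002), 180--210.
\bibitem[DT95]{DT} C. R. Doering, E. S. Titi, \emph{Exponential decay rate of the power spectrum for solutions of the Navier-Stokes equations}, Phys. Fluids 7 (1995), 1384--1390.
\bibitem[FR02]{FR} F. Flandoli, M. Romito, \emph{Partial regularity for the stochastic Navier-Stokes equations}, Trans. Amer. Math. Soc. 354 (2002), 2207--2241.
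\bibitem[GHW23]{GHW} B. Gess, D. Heydecker, Z. Wu, \emph{Landau-Lifshitz-Navier-Stokes equations: Large deviations and relationship to the energy equality}, arXiv:2311.02223.
\bibitem[JP24]{JP} R. Jin, N. Perkowski, \emph{Fractional stochastic Landau-Lifshitz Navier-Stokes equations in dimension $d\ge3$: Existence and (non-)triviality}, arXiv preprint, 2024.
\bibitem[J\v S14]{JS} H. Jia, V. \v Sver\'ak, \emph{Local-in-space estimates near initial time for weak solutions of the Navier-Stokes equations and forward self-similar solutions}, Invent. Math. 196 (2014), 233--265.
\bibitem[Kah69]{Kah} C. Kahane, \emph{On the spatial analyticity of solutions of the Navier-Stokes equations}, Arch. Rational Mech. Anal. 35 (1969), 386--405.
\bibitem[Kwo23]{Kwon} H. Kwon, \emph{The role of the pressure in the regularity theory for the Navier-Stokes equations}, J. Differential Equations 357 (2023), 1--31.
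\bibitem[Lee52]{Lee} T. D. Lee, \emph{On some statistical properties of hydrodynamical and magneto-hydrodynamical fields}, Quart. Appl. Math. 10 (1952), 69--74.
\bibitem[LL59]{LL} L. D. Landau, E. M. Lifshitz, \emph{Fluid mechanics}, Pergamon, 1959.
\bibitem[MKTG22]{MKTG} R. M. McMullen, M. C. Krygier, J. R. Torczynski, M. A. Gallis, \emph{Navier-Stokes equations do not describe the smallest scales of turbulence in gases}, Phys. Rev. Lett. 128 (2022), 114501.
\bibitem[MS05]{MS} J. C. Mattingly, T. M. Suidan, \emph{The small scales of the stochastic Navier-Stokes equations under rough forcing}, J. Stat. Phys. 118 (2005), 343--364.
\bibitem[OV00]{OV} F. Otto, C. Villani, \emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal. 173 (2000), 361--400.
\bibitem[Rom10]{Rom} M. Romito, \emph{Existence of martingale and stationary suitable weak solutions for a stochastic Navier-Stokes system}, Stochastics 82 (2010), 327--337.
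\bibitem[TA22]{TA} T. Tanogami, R. Araki, \emph{Information-thermodynamic bound on information flow in turbulent cascade}, arXiv:2206.11163.
\bibitem[Vas10]{Vas} A. Vasseur, \emph{Higher derivatives estimate for the 3D Navier-Stokes equation}, Ann. Inst. H. Poincar\'e C 27 (2010), 1189--1204.
\end{thebibliography}
\end{document}
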